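# Rigid cubic surfaces with isomorphic 𝔸²-cylinders: a proof by change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubouloz proved that complements of cuspidal hyperplane sections of smooth cubic surfaces all have isomorphic $\mathbb A^2$-cylinders, although their $\mathbb A^1$-cylinders determine the surface and the section. We give a short, elementary proof of the full theorem. The isomorphism of $\mathbb A^2$-cylinders comes from one change of variables, checked by substitution in the charts of a blow-up. No algebraic spaces, étale torsors, $\mathbb A^1$-fibrations or structure theorems for vector bundles are used.

## 1. Introduction

We work over $\mathbb C$. A *cuspidal pair* $(V,C)$ consists of a smooth cubic surface $V\subset\mathbb P^3$ and a hyperplane section $C$ that is an irreducible cuspidal cubic. The surface $V\setminus C$ is affine.

**Theorem** (Dubouloz [D2]). *Let $(V_1,C_1)$ and $(V_2,C_2)$ be cuspidal pairs, and put $X_k=V_k\setminus C_k$.*

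**(A)** *$X_1\times\mathbb A^2\cong X_2\times\mathbb A^2$.*

**(B)** *If the pairs are not isomorphic, then $X_1\not\cong X_2$ and $X_1\times\mathbb A^1\not\cong X_2\times\mathbb A^1$.*

### Previous work

The simplest earlier proof that I know is Dubouloz's. Its main part is (A), which takes five steps.

1. Construct a non-separated algebraic space $B$ that is not a scheme.
2. Show, by an argument from [D1, §4], that an $\mathbb A^1$-fibration $X_k\to\mathbb P^1$ factors through an étale locally trivial $\mathbb A^1$-bundle $X_k\to B$. A general factorization theorem of this kind appears in [D3].
3. Identify this bundle as a torsor under the cotangent bundle of $B$.
4. Apply Danielewski's fiber product trick to $X_1\times_BX_2$, and add the dual line bundle.
5. Trivialize the resulting rank two bundles by Murthy's theorem on vector bundles over birationally ruled affine surfaces [Mu].

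He obtains (B) from a birational argument and Makar-Limanov's semi-rigidity theorem.

### What is new

The contribution is the proof of (A) in Section 2. Steps 1–4 are replaced by the substitution (3) below. Step 5 is replaced by the observation that two plane coordinates have no common zero on the surface.

The plane model and the idea of pairing a line bundle with its dual come from [D2]. Using an extra variable to move the center of a blow-up is in the spirit of Asanuma [As] and Flenner–Kaliman–Zaidenberg [FKZ]. Explicit isomorphisms of cylinders over Danielewski surfaces were given by Russell (see [SY]) and by Moser-Jauslin and Poloni [MP]. Those are isomorphisms of $\mathbb A^1$-cylinders, which (B) rules out here.

Section 3 proves (B) in full and follows Dubouloz's strategy. Lemma 4 is his argument, and Lemma 6 is Makar-Limanov's. The one simplification there is that the anticanonical model and its double cover are not needed to handle the Geiser involution.

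### Facts used without proof

Only textbook facts are assumed.

- A smooth cubic surface has 27 lines, which are its $(-1)$-curves. It is the blow-up of $\mathbb P^2$ at six points, no three collinear [B, Ch. IV].
- Birational maps of smooth projective surfaces are resolved by blow-ups, and birational morphisms between such surfaces are composites of contractions of $(-1)$-curves [B, Ch. II].
- On an affine variety, sections of a line bundle extend from closed subvarieties, and short exact sequences of vector bundles split.

## 2. Proof of (A)

### The plane model

Put
$$F=y^2z-x^3,\qquad \Gamma=\{F=0\}\subset\mathbb P^2,\qquad U=\mathbb P^2\setminus\Gamma .$$
The cusp of $\Gamma$ is $[0:0:1]$. The other points of $\Gamma$ lie in the chart $y=1$, where $(x,F)$ are affine coordinates because $z=F+x^3$.

Let $a=(a_1,\dots,a_n)$ be a tuple of distinct complex numbers. Blow up the points $[a_i:1:a_i^3]$ of $\mathbb P^2$, remove the strict transform of $\Gamma$, and call the result $X_a$. By the usual charts of a blow-up, $X_a$ is covered by $U$ and $n$ affine planes $U_{a,i}$. The plane $U_{a,i}$ has coordinates $(F,u)$ and maps to $\mathbb P^2$ by
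$$x=a_i+Fu,\qquad y=1,\qquad z=F+x^3. \tag{1}$$
The complement $X_a\setminus U$ is the disjoint union of the exceptional lines $\ell_{a,i}=\{F=0\}\subset U_{a,i}$, each of which is closed in $X_a$.

**Lemma 1.** *If $(V,C)$ is a cuspidal pair, then $V\setminus C\cong X_a$ for some $a=(a_1,\dots,a_6)$.*

*Proof.* Let $\pi:V\to\mathbb P^2$ contract six disjoint lines. Since $C$ is anticanonical, $\pi(C)$ is a cubic. Each line has intersection number $1$ with $C$, so it is contracted to a smooth point of $\pi(C)$. Hence $\pi(C)\cong C$ is a cuspidal cubic, and in suitable coordinates it is $\Gamma$. ∎

### A trivial bundle

Let $L$ be the pull-back of $\mathcal O_{\mathbb P^2}(1)$ to $X_a$. Let $N_a$ be the total space of $L^{-4}\oplus L^{4}$.

**Lemma 2.** *If $X_a$ is affine, then $N_a\cong X_a\times\mathbb A^2$.*

*Proof.* The sections $x,y$ of $L$ have no common zero, because the cusp has been removed. So the sequence
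$$0\longrightarrow L^{-4}\xrightarrow{\ (-y^4,\ x^4)\ }\mathcal O^{\oplus2}\xrightarrow{\ (x^4,\ y^4)\ }L^4\longrightarrow0$$
is exact. It splits because $X_a$ is affine. ∎

The part of $N_a$ over $U$ does not depend on $a$. It is
$$N=\{(x,y,z,v,w)\in\mathbb A^5: F\ne0\}/\mathbb C^*,\qquad\text{with weights }(1,1,1,-4,4).$$
Over $U_{a,i}$ we normalize $y=1$, and this part of $N_a$ becomes $\mathbb A^4$ with coordinates $(F,u,v,w)$.

### The change of variables

**Proposition 3.** *Let $a$ and $b$ be tuples of the same length such that $X_a$ and $X_b$ are affine. Then $N_a\cong N_b$.*

The idea is to keep $y$ and $F$ fixed and slide $x$ to $x+sy^2$, where $s$ equals $b_i-a_i$ over the $i$-th blown-up point. The coordinate $v$ records $s$, which makes the slide reversible.

*Proof.* Since $X_a$ is affine and the lines $\ell_{a,i}$ are disjoint, $L^{-1}$ has a global section $\alpha$ that restricts to $(b_i-a_i)/y$ on $\ell_{a,i}$ for every $i$. In the same way, choose a section $\beta$ of $L^{-1}$ on $X_b$ that restricts to $(a_i-b_i)/y$ on $\ell_{b,i}$ for every $i$.

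Over $U$, the sections $\alpha$ and $\beta$ are homogeneous elements of degree $-1$ of $\mathbb C[x,y,z,1/F]$. In the coordinates $(F,u)$ of $U_{a,i}$ and $(F,u')$ of $U_{b,i}$, they have the form
$$\alpha=b_i-a_i+F\,g_i(F,u),\qquad \beta=a_i-b_i+F\,h_i(F,u'), \tag{2}$$
where $g_i$ and $h_i$ are polynomials.

Put $s=\alpha(x,y,z)+Fv$, which has weight $-1$. Define $\Phi$ by
$$
\begin{aligned}
x'&=x+sy^2,\\
y'&=y,\\
z'&=z+3x^2s+3xy^2s^2+y^4s^3,\\
v'&=-\bigl(s+\beta(x',y',z')\bigr)/F,\\
w'&=w.
\end{aligned} \tag{3}
$$
We have $y^2(z'-z)=x'^3-x^3$, so $F(x',y',z')=F(x,y,z)$. The formulas respect the weights and have only powers of $F$ as denominators. They therefore define a morphism $\Phi:N\to N$.

*The map $\Phi$ is invertible.* Let $\Psi$ be defined in the same way with $\alpha$ and $\beta$ exchanged, and apply it to $(x',y',z',v',w')$. Its parameter is
$$s'=\beta(x',y',z')+Fv'=-s.$$
Hence $\Psi\Phi$ fixes the functions $x$, $y$, $F$ and $w$, and so also $z=(F+x^3)/y^2$. Its fourth coordinate is $-(-s+\alpha(x,y,z))/F=v$. Thus $\Psi\Phi=\mathrm{id}$, and by symmetry $\Phi\Psi=\mathrm{id}$.

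*The map $\Phi$ extends over the exceptional lines.* Work over $U_{a,i}$, with $y=1$. By (1) and (2),
$$s=b_i-a_i+F\bigl(v+g_i(F,u)\bigr),\qquad x'=b_i+F\bigl(u+v+g_i(F,u)\bigr).$$
So in the coordinates $(F,u',v',w')$ of $N_b$ over $U_{b,i}$, the map $\Phi$ keeps $F$ and $w$ and is given by
$$u'=u+v+g_i(F,u),\qquad v'=-v-g_i(F,u)-h_i(F,u').$$
These are polynomials in $F,u,v$. Hence $\Phi$ extends to a morphism $N_a\to N_b$.

By symmetry, $\Psi$ extends to a morphism $N_b\to N_a$. The two extensions are mutually inverse, because they are so on the dense open set $N$. ∎

By Lemma 1, the affine surfaces $X_1$ and $X_2$ are isomorphic to $X_a$ and $X_b$ for some $6$-tuples $a$ and $b$. Lemma 2 and Proposition 3 give
$$X_1\times\mathbb A^2\cong N_a\cong N_b\cong X_2\times\mathbb A^2 .$$
This proves (A).

## 3. Proof of (B)

Let $(V,C)$ be a cuspidal pair and $X=V\setminus C$. Let $Y\to V$ be the blow-up of the cusp, with exceptional curve $E$. The strict transform $\tilde C$ of $C$ is smooth and rational, with $\tilde C^2=3-4=-1$. So the boundary $Y\setminus X=E\cup\tilde C$ consists of two $(-1)$-curves, and $E\cdot\tilde C=2$.

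**Lemma 4.** *Every isomorphism $X_1\to X_2$ extends to an isomorphism $Y_1\to Y_2$.*

*Proof.* Use the isomorphism to identify $X_1$ and $X_2$ with one surface $X$. Choose a smooth projective completion $W$ of $X$ with morphisms $\sigma_k:W\to Y_k$ extending the identity of $X$, and with as few boundary components as possible. Each $\sigma_k$ is a composite of contractions of $(-1)$-curves in the boundary.

Suppose that $\sigma_2$ is not an isomorphism, and let $G$ be the first curve it contracts. If $\sigma_1$ also contracted $G$, both morphisms would factor through the contraction of $G$, contrary to minimality. So $G$ is the strict transform of one of the two boundary curves of $Y_1$. Let $G'$ be the strict transform of the other.

Since $G^2=-1=\sigma_1(G)^2$, no point of $\sigma_1(G)$ is blown up by $\sigma_1$. Hence $G\cdot G'=2$, and contracting $G$ gives the image of $G'$ a double point. A singular curve is not a $(-1)$-curve, and it stays singular when a $(-1)$-curve is contracted. So $\sigma_2(G')$ is a singular irreducible curve in the boundary of $Y_2$. This is impossible.

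Thus $\sigma_2$ is an isomorphism, and by symmetry so is $\sigma_1$. ∎

**Lemma 5.** *For every cuspidal pair, $\operatorname{Aut}(X)$ is finite. If $X_1\cong X_2$, then $(V_1,C_1)\cong(V_2,C_2)$.*

*Proof.* By Lemma 4, $\operatorname{Aut}(X)$ acts on $Y$ and permutes $E$ and $\tilde C$. The stabilizer of $E$ has index at most $2$, and it embeds in $\operatorname{Aut}(V)$ by contracting $E$. The group $\operatorname{Aut}(V)$ is finite: an automorphism preserving each of the 27 lines descends to $\mathbb P^2$ and fixes the six blown-up points, so it is the identity. This proves the first claim.

Next we find an automorphism of $X$ that exchanges $E$ and $\tilde C$. Choose coordinates $\xi_0,\dots,\xi_3$ on $\mathbb P^3$ in which $C$ is cut out by $\xi_0=0$ and the cusp is $[0:0:0:1]$. The plane $\xi_0=0$ is tangent to $V$ at the cusp, so $X\subset\mathbb A^3$ has an equation
$$\xi_3^2+q(\xi_1,\xi_2)\,\xi_3+r(\xi_1,\xi_2)=0.$$
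Here $q$ has degree exactly $2$, because the cusp is a double point of $C$. Consider the involution $\xi_3\mapsto-\xi_3-q$ of $X$, which is the classical Geiser involution. It sends a function with a simple pole along $C$ to one with a double pole, so it does not extend to an automorphism of $V$. Its extension to $Y$ therefore exchanges $E$ and $\tilde C$.

Now extend a given isomorphism $X_1\to X_2$ to $Y_1\to Y_2$. After composing with this involution if necessary, it sends $E_1$ to $E_2$. It then descends to an isomorphism $(V_1,C_1)\to(V_2,C_2)$. ∎

The last lemma is a case of Makar-Limanov's semi-rigidity theorem (see [Fr, Prop. 9.23]). Recall that a derivation is *locally nilpotent* if every element is killed by some power of it.

**Lemma 6.** *Let $A_1$ and $A_2$ be finitely generated $\mathbb C$-domains whose groups of $\mathbb C$-algebra automorphisms are finite. If $A_1[t_1]\cong A_2[t_2]$, then $A_1\cong A_2$.*

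*Proof.* Let $A$ be either ring. We claim that every locally nilpotent $\mathbb C$-derivation $D$ of $A[t]$ kills $A$.

Suppose not. Grade $A[t]$ by the degree in $t$. Since $A$ is finitely generated, $D$ is a finite sum of homogeneous derivations. Let $\Delta\neq0$ be the one of highest degree $m$. Then $m\ge0$, because $D(A)\ne0$. For homogeneous $f$, the element $\Delta^jf$ is the component of $D^jf$ of degree $\deg f+jm$. So $\Delta$ is locally nilpotent.

For $f\ne0$ put $\nu(f)=\max\{j\ge 0:\Delta^jf\ne0\}$. Leibniz's rule gives $\nu(fg)=\nu(f)+\nu(g)$. The element $\Delta t\in At^{m+1}$ is divisible by $t$. If it were nonzero, we would get $\nu(t)-1=\nu(\Delta t)\ge\nu(t)$. Hence $\Delta t=0$.

It follows that $\Delta|_A=t^m\delta$ for a nonzero derivation $\delta$ of $A$, and that $\Delta^j|_A=t^{jm}\delta^j$. So $\delta$ is locally nilpotent. The maps $\exp(\lambda\delta)$, $\lambda\in\mathbb C$, are then infinitely many automorphisms of $A$. This contradiction proves the claim.

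Now identify $A_1[t_1]$ with $A_2[t_2]$. By the claim, $A_1\subset\ker(\partial/\partial t_2)=A_2$. By symmetry, $A_2\subset A_1$. ∎

Suppose that $X_1\times\mathbb A^1\cong X_2\times\mathbb A^1$. Both surfaces have finite automorphism groups by Lemma 5, so $X_1\cong X_2$ by Lemma 6. By Lemma 5 again, $X_1\cong X_2$ forces the pairs to be isomorphic. This proves (B) and completes the proof of the Theorem. ∎
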